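\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On recovering a representation of $\GL_n(F)$ from almost all of its $K$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
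Let $F$ be a non-Archimedean local field and let $K=\GL_n(\oo)$. For $n=2$, Casselman showed that the restriction to $K$ of a generic representation depends only on the central character, if finitely many $K$-types are ignored. We prove that the opposite holds for $n\geq 3$. All but finitely many of the multiplicities determine the whole restriction, and the inertial type with its monodromy, unless the cuspidal support has a member of degree at least $n-1$ or the representation is a twist of the Steinberg representation of $\GL_3(F)$. These exceptions occur over every $F$. For $\GL_3(F)$ we decide exactly when two generic representations share almost all of their multiplicities.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $F$ is a non-Archimedean local field of arbitrary characteristic, with ring of integers $\oo$. We put $G_n=\GL_n(F)$ and $K_n=\GL_n(\oo)$. A \emph{$K_n$-type} is an irreducible smooth complex representation of $K_n$. An irreducible smooth representation of $G_n$ restricts to a direct sum of $K_n$-types with finite multiplicities. We call $\pi$ and $\pi'$ \emph{almost isomorphic on $K_n$}, and write
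$$\pi\approx\pi',$$
if all but finitely many $K_n$-types have the same multiplicity in $\pi$ and in $\pi'$.

The theory of types \cite{BK1,BK3} gives finitely many $K_n$-types in $\pi$ which identify its inertial class. For $n=2$ the remaining ones know very little. Casselman \cite{Cas} proved that two infinite-dimensional irreducible representations of $G_2$ satisfy $\pi\approx\pi'$ as soon as their central characters agree on $\oo^\times$. This is one ingredient of Henniart's unicity of types for $G_2$ \cite{Hen}. The problem we consider is to find what replaces Casselman's theorem in higher rank: when is $\pi\approx\pi'$?

Explicit decompositions are of little help here, since they are available only in special cases such as the principal series of $G_3$ \cite{CN,OS}. The closest results known to us are the following. Nevins found common ``tail ends'' in the branching rules for ${\rm SL}_2(F)$ \cite{Nev1}. She also proved that depth-zero Deligne--Lusztig supercuspidal representations of a split simply connected group, attached to one torus and one central character, share a large part of their branching rules, and for certain tori all of them \cite{Nev2}. Henniart and Vign\'eras \cite{HV}, following Howe \cite{Howe}, extended Casselman's theorem to all $n$ in another direction. They describe the restriction of $\pi$ to a sufficiently small open subgroup by finitely many integers. These integers do not see the inertial class. Our first result shows that on $K_n$ itself the typical behaviour is rigidity.

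\begin{theorem}\label{thmA}
Let $n\geq3$. Let $\pi$ be an irreducible generic representation of $G_n$ whose cuspidal support consists of representations of groups $G_d$ with $d\leq n-2$. If $n=3$, assume that $\pi$ is not a twist of the Steinberg representation. Let $\pi'$ be an irreducible representation with $\pi'\approx\pi$. Then $\pi'$ is generic, and the Langlands parameters of $\pi$ and $\pi'$ have isomorphic restrictions to $I_F\times{\rm SL}_2(\CC)$, where $I_F$ is the inertia group. In particular, $\pi|_{K_n}\simeq\pi'|_{K_n}$.
\end{theorem}

The generic representations which violate the condition on the cuspidal support are of the form $\rho$ or $\rho\times\chi$, with $\rho$ supercuspidal and $\chi$ a character of $F^\times$. We write $a(\pi)$ for the conductor exponent and $a(\pi\times\tau)$ for the conductor exponent of a pair.

\begin{theorem}\label{thmB}
Let $\pi=\rho$ or $\pi=\rho\times\chi$, where $\rho$ is a supercuspidal representation of $G_d$ and $d=n$ or $d=n-1$ respectively.
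\begin{enumerate}
\item Let $n\geq4$ and let $\pi'\approx\pi$ be irreducible. Then $\pi'=\rho'$, respectively $\pi'=\rho'\times\chi'$ with $\chi'\chi^{-1}$ unramified. Here $\rho'$ is supercuspidal, the central characters of $\rho$ and $\rho'$ agree on $\oo^\times$, and $a(\rho\times\tau)=a(\rho'\times\tau)$ for all supercuspidal representations $\tau$ of $G_m$ with $m\leq n-2$.
\item If $d$ is prime, these conditions imply $\pi\approx\pi'$, even when imposed only for $m=1$.
\item For every $F$ and every $d\geq2$ there are inertially inequivalent supercuspidal representations $\rho,\rho'$ of $G_d$ such that $\rho\approx\rho'$ and $\rho\times\chi\approx\rho'\times\chi$ for all $\chi$.
\end{enumerate}
\end{theorem}

For $G_3$ there is a single criterion for all generic representations.

\begin{theorem}\label{thmC}
Two irreducible generic representations $\pi,\pi'$ of $G_3$ satisfy $\pi\approx\pi'$ if and only if their central characters agree on $\oo^\times$ and $a(\pi\chi)=a(\pi'\chi)$ for every character $\chi$ of $F^\times$.
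\end{theorem}

For example, the Steinberg representation of $G_3$ is almost isomorphic on $K_3$ to $\rho\times1$, for any depth-zero supercuspidal representation $\rho$ of $G_2$ with trivial central character. Thus none of the exceptions in Theorem \ref{thmA} can be dropped. Two questions are left open. We do not treat pairs of non-generic representations, and for composite $d$ we do not give a necessary and sufficient condition in Theorem \ref{thmB}.

Here is an outline of the argument. We attach two kinds of invariants to the class of $\pi$ under $\approx$. The first are the conductors $a(\pi\times\tau)$ for supercuspidal $\tau$ of degree at most $n-2$. To see them we complete $\tau$ to a representation of $G_{n-1}$ by a very ramified second factor. The corresponding Bushnell--Kutzko type occurs in none of the exceptional $K_n$-types, and we count the vectors of that type along a decreasing sequence of compact subgroups. The count is modelled on the construction of the newvector by Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS1}. The second invariants are limits of the normalised character at elements with a repeated eigenvalue. They recover the factors of $\pi$ as long as these have degree at most $n-2$. Larger factors are handled by the conductors, through an ultrametric inequality of the kind studied by Heiermann \cite{Hei} and by Bushnell and Henniart \cite{BH}. The examples in Theorem \ref{thmB}(3) use a device from the study of typical representations, namely the twist by a residual character which is trivial on the relevant stabilisers; see \cite{Pas} and \cite[Section 3]{Nad}.

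\section{Preliminaries}
Let $\pp=\varpi\oo$ be the maximal ideal of $\oo$, let $k$ be the residue field, of order $q$, and let $v$ be the valuation. The principal congruence subgroups of $K_n$ are denoted by $K_n(r)$. A representation of $G_n$ is said to have \emph{degree} $n$. We write $\pi_1\times\pi_2$ for normalised parabolic induction and $\pi\chi$ for $\pi\otimes(\chi\circ\det)$. The notation $\alpha\sim\beta$ means that $\alpha$ and $\beta$ differ by an unramified twist.

We use Zelevinsky's classification \cite{Zel}. An essentially square-integrable representation is, up to $\sim$, of the form $\St(\rho,l)$, of degree $l\deg\rho$, with $\rho$ supercuspidal. We put $\St_l=\St(1,l)$. An irreducible generic representation is a product $\delta_1\times\dots\times\delta_s$ of such representations, which we call its \emph{factors}. Its restriction to $K_n$ depends only on the factors up to order and $\sim$. The same data are equivalent to the restriction of its parameter to $I_F\times{\rm SL}_2(\CC)$.

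The products $\delta_1\times\dots\times\delta_s$ of degree $n$, irreducible or not, form a basis of the complexified Grothendieck group $R_n$. We call $\Pi\in R_n$ \emph{negligible} if only finitely many $K_n$-types have non-zero multiplicity in it. Equivalently, the restriction to $K_n$ of its distribution character is a locally constant function. Thus $\pi\approx\pi'$ means that $\pi-\pi'$ is negligible. If $\pi$ is infinite-dimensional, this implies that the two central characters agree on $\oo^\times$.

\subsection{Characters}
Let $\one_j$ be the trivial representation of $G_j$, and put $\one_\mu=\one_{\mu_1}\times\one_{\mu_2}\times\cdots$ for a partition $\mu$. We need four facts on the character $\Theta_\Pi$ of $\Pi\in R_n$. See \cite{HC,Howe,vD} in characteristic zero, and \cite{Rod,Lem,HV} in general.

\begin{itemize}
\item[(C1)] $\Theta_\Pi$ is a locally integrable function. It is locally constant at every element whose characteristic polynomial has no repeated irreducible factor.
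\item[(C2)] There are unique constants $c_\mu(\Pi)$ with $\Theta_\Pi=\sum_\mu c_\mu(\Pi)\Theta_{\one_\mu}$ near $1$. The polynomial $\sum_\mu c_\mu(\Pi)Z_{\mu_1}Z_{\mu_2}\cdots$ is multiplicative for $\times$. For irreducible $\Pi$, the number $w(\Pi):=c_{(1,\dots,1)}(\Pi)$ is $1$ if $\Pi$ is generic and $0$ otherwise.
\item[(C3)] Let $\gamma\in G_m$ have a separable irreducible characteristic polynomial, different from $T-1$. There are constants $c_{\gamma,\mu}$, indexed by the partitions of $n-m$, such that
$\Theta_\Pi(\diag(\gamma',g))=\sum_\mu c_{\gamma,\mu}\Theta_{\one_\mu}(g)$
for $\gamma'\in F[\gamma]$ near $\gamma$ and regular $g\in G_{n-m}$ near $1$.
\item[(C4)] For a separable monic $f\in\oo[T]$ of degree $n$ with $f(0)\in\oo^\times$, put $\Phi_\Pi(f)=|\disc f|^{1/2}\Theta_\Pi(\gamma_f)$, where $\gamma_f\in K_n$ is the companion matrix. Then
$$\Phi_{\Pi_1\times\Pi_2}(f)=\sum_{f=f_1f_2}\Phi_{\Pi_1}(f_1)\Phi_{\Pi_2}(f_2),$$
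the sum being over the monic factorisations with $\deg f_i=\deg\Pi_i$.
\end{itemize}

If $\Pi$ is negligible, then $c_\mu(\Pi)=0$ for $\mu\neq(n)$. In particular, for $n\geq 2$, an irreducible representation which is almost isomorphic on $K_n$ to a generic one is generic.

\begin{lemma}\label{elliptic}
Let $\delta_1,\dots,\delta_s$ be essentially square-integrable of degree $m$, no two related by $\sim$. Then $c_{(m)}(\delta_i)\neq0$, and the $\Phi_{\delta_i}$ are linearly independent on the set of irreducible $f$.
\end{lemma}
\begin{proof}
By the Jacquet--Langlands correspondence \cite{DKV,Bad}, on the regular elliptic set $\pm\Theta_{\delta_i}$ is the character of an irreducible representation of the multiplicative group of a division algebra. As $\Theta_{\one_\mu}$ vanishes there for $\mu\neq(m)$, the number $\pm c_{(m)}(\delta_i)$ is the dimension of that representation. For the second assertion, twist so that $\varpi$ acts trivially in each $\delta_i$. A relation $\sum k_i\Phi_{\delta_i}=0$ on irreducible polynomials gives $\sum k_i\Theta_{\delta_i}=0$ on the regular elliptic $g$ with $m\mid v(\det g)$. Hence $\sum_i\sum_\chi k_i\Theta_{\delta_i\chi}=0$ on all regular elliptic elements, where $\chi$ runs over the unramified characters with $\chi^m=1$. Linear independence of characters gives $k_i=0$.
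\end{proof}

\subsection{Conductors}
The local Langlands correspondence preserves conductors of pairs \cite{LRS,HT,Hen0}. Let $\alpha,\beta$ be supercuspidal, with parameters $\sigma_\alpha,\sigma_\beta$. Let $t(\alpha)$ be the number of unramified characters $\chi$ with $\alpha\chi\simeq\alpha$. With $I_F^u$ the ramification groups in the upper numbering, put
$$\kappa_u(\alpha,\beta)=\frac{\dim\Hom_{I_F^u}(\sigma_\alpha,\sigma_\beta)}{\deg\alpha\,\deg\beta},\qquad
b(\alpha,\beta)=1+\int_0^\infty\bigl(1-\kappa_u(\alpha,\beta)\bigr)\,du .$$
Put $\epsilon(\alpha,\beta)=t(\alpha)/\deg\alpha$ if $\alpha\sim\beta$, and $\epsilon(\alpha,\beta)=0$ otherwise. Note that $b\geq1$, and that $b(\chi,\chi)=\epsilon(\chi,\chi)=1$ for a character $\chi$.

For a representation $V$ of the Weil group we have $a(V)=\dim V-\dim V^{I_F}+\int_0^\infty\operatorname{codim}V^{I_F^u}du$. Tensoring $V$ with the $l$-dimensional representation of ${\rm SL}_2(\CC)$ gives the conductor $l\,a(V)+(l-1)\dim V^{I_F}$. So if $\pi$ has factors $\delta_i\sim\St(\rho_i,l_i)$ and $\tau$ is supercuspidal, then
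\begin{equation}\label{potential}
U_\pi(\tau):=\frac{a(\pi\times\tau^\vee)}{\deg\tau}=\sum_i\bigl(\deg\delta_i\cdot b(\rho_i,\tau)-\epsilon(\rho_i,\tau)\bigr).
\end{equation}

\begin{lemma}[cf. \cite{Hei,BH}]\label{ultra}
We have $b(\alpha,\gamma)\leq\max\{b(\alpha,\beta),b(\beta,\gamma)\}$. In particular, $b(\alpha,\alpha)\leq b(\alpha,\beta)$.
\end{lemma}
\begin{proof}
By Clifford theory, $\sigma_\alpha|_{I_F^u}$ is a multiple of the sum of one orbit of irreducible representations. The number $\kappa_u(\alpha,\beta)$ is zero if the orbits for $\alpha$ and $\beta$ differ, and otherwise it depends only on the common orbit. The set $S(\alpha,\beta)$ of $u>0$ for which they coincide is a half-line. By symmetry we may assume that $S(\alpha,\beta)\subseteq S(\beta,\gamma)$. Then $\kappa_u(\alpha,\gamma)\geq\kappa_u(\alpha,\beta)$ for all $u$.
\end{proof}

\section{Conductors of pairs}
In this section $n\geq3$, and $\pi\approx\pi'$ are irreducible generic representations of $G_n$. We fix a supercuspidal representation $\tau$ of degree $m\leq n-2$. Our aim is to show that $a(\pi\times\tau)=a(\pi'\times\tau)$.

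\subsection{A Bushnell--Kutzko type for $G_{n-1}$}
We embed $H=G_{n-1}$ in $G_n$ by $h\mapsto\diag(h,1)$. Choose $c\geq1$ such that $K_n(c)$ acts trivially in every $K_n$-type whose multiplicities in $\pi$ and $\pi'$ differ. Put $m'=n-1-m\geq1$. Choose a supercuspidal representation $\tau'$ of degree $m'$ with the following properties:
\begin{itemize}
\item its central character is non-trivial on $1+\pp^c$;
\item neither $\tau'$ nor its contragredient is related by $\sim$ to $\tau$ or to a member of the cuspidal support of $\pi$ or $\pi'$;
\item $a(\pi\times\tau')=a(\pi'\times\tau')$.
\end{itemize}
By \eqref{potential}, the twist of any supercuspidal representation by a character $\chi$ with $\chi^{m'}$ sufficiently ramified will do. The $L$-factors of $\pi\times\tau'$, of $\pi'\times\tau'$ and of the dual pairs are equal to $1$. Put $t=t(\tau)$ and $t'=t(\tau')$. For $x,y\in\CC^\times$, let
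$$I_{x,y}=(\tau\otimes x^{v\circ\det})\times(\tau'\otimes y^{v\circ\det}).$$
These representations of $H$ are irreducible and generic. Their contragredients are the irreducible objects of one Bernstein component.

Let $(J,\lambda)$ be the semisimple type for that component. We recall its properties from \cite[1.5 and Section 8]{BK3} and \cite[Sections 7 and 12]{BK2}. It is a cover of a product of maximal simple types for $\tau^\vee$ and $\tau'^\vee$, with fields $E$ and $E'$. The group $J$ stabilises the direct sum of the two lattice chains. So we may assume that $J\subseteq K_{n-1}$ and that the matrices $\zeta=\diag(\varpi_E,1)$ and $\zeta'=\diag(1,\varpi_{E'})$ have entries in $\oo$. Their determinants have valuations $t$ and $t'$. The Hecke algebra of $\lambda$ is isomorphic to that of the type of the Levi subgroup, by an isomorphism which preserves supports and is compatible with parabolic induction. It is therefore
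$$\mathcal H=\CC[X^{\pm1},Y^{\pm1}],$$
and for any smooth representation $V$ of $H$ it acts on $\Hom_J(\lambda,V)$ as follows. The operator $X^{\pm1}$ is a finite sum of maps $\phi\mapsto g\circ\phi\circ e$, with $g\in J\zeta^{\mp1}J$ and $e$ a linear endomorphism of the space of $\lambda$. The same holds for $Y$ and $\zeta'$. The space $\Hom_J(\lambda,I_{x,y}^\vee)$ is a line. After rescaling $X$ and $Y$, they act on it by $x^t$ and $y^{t'}$.

The restriction of $\lambda$ to $J\cap K_{n-1}(c)$ is non-trivial, by the choice of the central character of $\tau'$. Hence
\begin{equation}\label{miss}
\Hom_J(\lambda,\kappa)=0\quad\text{for every $K_n$-type $\kappa$ which is trivial on $K_n(c)$.}
\end{equation}

\subsection{Zeta integrals in the family $I_{x,y}$}
Fix a character $\psi$ of $F$ which is trivial on $\oo$ and not on $\pp^{-1}$. We use the same letter for the standard generic character of the upper unipotent subgroup $U$ of $H$, and of that of $G_n$. A function on $H$ is called \emph{positive} if it vanishes at every $h$ whose last row is not in $\oo^{n-1}$. Consider positive functions which are $\psi$-equivariant under $U$ on the left and invariant under a given open subgroup on the right. By the Iwasawa decomposition, they all vanish when $v(\det h)$ is below a fixed bound, and on each set $\{v(\det h)=j\}$ they have compact support modulo $U$.

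Let $\Gamma=\ind_U^H\psi$ be the compactly induced representation and put $\GG=\Hom_J(\lambda,\Gamma)$. This $\mathcal H$-module is graded by $v(\det h)$. Let $\GG^+$ be the subspace of those $\phi$ whose values are positive functions. The operators $X$ and $Y$ raise degrees by $t$ and $t'$. They preserve $\GG^+$, because $J\zeta J$ and $J\zeta'J$ consist of integral matrices. Let $\widehat\GG$ be the space of formal sums of homogeneous elements of $\GG$ whose degrees are bounded below.

Put $A=\CC[x^{\pm1},y^{\pm1}]$, graded by total degree. Realise all the $I_{x,y}$ on one space of functions on $K_{n-1}$, and fix a non-zero $J$-map from $\lambda^\vee$ to this space. Jacquet's Whittaker functional for $\psi^{-1}$ is nowhere zero and depends polynomially on $x^{\pm1},y^{\pm1}$ \cite{CS}. Let $(e_i)$ be a basis of $\lambda$, and let $W_i(h)\in A$ be the Whittaker function attached to the $i$-th vector of the dual basis. It is homogeneous of degree $v(\det h)$. Define
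$$\Psi:\GG\to A,\qquad\Psi(\phi)=\sum_i\int_{U\backslash H}\phi(e_i)(h)\,W_i(h)\,dh .$$
This map respects degrees, so it extends to $\widehat\GG$, with formal series as values. Its value at $(x,y)$ comes from an $H$-map $\Gamma\to I_{x,y}^\vee$. Therefore
$$\Psi(X\phi)=x^t\Psi(\phi),\qquad\Psi(Y\phi)=y^{t'}\Psi(\phi).$$

\begin{lemma}\label{GG}
The map $\Psi$ is injective. The module $\GG$ is finitely generated, and $\dim\GG/\mathfrak m\GG=1$ for every maximal ideal $\mathfrak m$ of $\mathcal H$.
\end{lemma}
\begin{proof}
Suppose that $\Psi(\phi)=0$. The function $\phi(e_i)$ pairs non-trivially only with those irreducible generic representations which contain $\lambda^\vee$. These are the $I_{x,y}$, and they contain it once. So $\phi(e_i)$ is orthogonal to the Whittaker models of all irreducible generic representations, and it vanishes by \cite[Lemme 3.2]{JPSS1}. Thus $\GG$ embeds in $A$, which is finite over the Noetherian ring $\mathcal H$. Finally, $(J,\lambda)$ is a type, so the dual of $\GG/\mathfrak m\GG$ is $\Hom_H(\Gamma,I_{x,y}^\vee)$ for some $(x,y)$. This is a line, by the uniqueness of Whittaker models.
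\end{proof}

Let $N\simeq F^{n-1}$ be the unipotent radical of the standard parabolic subgroup of type $(n-1,1)$, and let $\bar N$ be its transpose. Put
$$M=\Hom_J(\lambda,\pi),\qquad M^+=\Hom_J(\lambda,\pi^{N(\oo)}),\qquad M^-=\Hom_J(\lambda,\pi^{\bar N(\oo)}).$$
The element $z=\varpi^{-1}1_{n-1}$ of the centre of $H$ acts on $M$. Every $\phi\in M$ satisfies $z^r\phi\in M^+$ and $z^{-r}\phi\in M^-$ for large $r$. Moreover,
\begin{equation}\label{shift}
z^rM^-=\Hom_J(\lambda,\pi^{\bar N(\pp^r)}).
\end{equation}

We realise $\pi$ in its Whittaker model for $\psi$. The restriction map $W\mapsto W|_H$ is injective \cite[Theorem 4.9]{BZ}. An element $u\in N$ multiplies $W(h)$ by $\psi$ of the product of the last row of $h$ with $u$. So $W$ is fixed by $N(\oo)$ if and only if $W|_H$ is positive. We obtain an embedding of $\mathcal H$-modules $M\subseteq\widehat\GG$, under which $M^+$ consists of the positive elements of $M$.

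The polynomial $L(\frac12,\pi\times I_{x,y})^{-1}$ does not involve $y$, and it is unchanged when $x$ is multiplied by a $t$-th root of unity. Write it as $D(x^t)$, so that $D(0)=1$. For $\phi\in M$ put
$$\Xi(\phi)=D(x^t)\Psi(\phi)=\Psi(D(X)\phi).$$
Let $A^+=\Psi(\GG^+)$. This space does not depend on $\pi$.

\begin{lemma}\label{plus}
The map $\Xi$ is an injection of $M$ into $A$, and $\Xi(M^+)=A^+$.
\end{lemma}
\begin{proof}
Fix $(x,y)$ and let $T=q^{1/2-s}$. The series $\Psi(\phi)(xT,yT)$ is a sum of Rankin--Selberg integrals for $\pi\times I_{x,y}$. By \cite[Theorem 2.7]{JPSS2}, the series $\Xi(\phi)(xT,yT)$ is a Laurent polynomial in $T$. So at each point, all but finitely many homogeneous components of $\Xi(\phi)$ vanish. Since $(\CC^\times)^2$ is not a countable union of proper subvarieties, we get $\Xi(\phi)\in A$. The injectivity of $\Psi$ now gives $D(X)M\subseteq\GG$.

The $L$-factor generates the ideal of zeta integrals. Hence, for each $(x,y)$, the normalised integrals at $s=\frac12$ define a non-zero $H$-map $\pi\to I_{x,y}^\vee$. This map is onto, so $\Xi(\phi)(x,y)\neq0$ for some $\phi\in M$. By Lemma \ref{GG}, the submodule $D(X)M$ maps onto $\GG/\mathfrak m\GG$ for every $\mathfrak m$. Nakayama's lemma gives $D(X)M=\GG$.

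Finally, $D(X)$ is invertible on $\widehat\GG$, its inverse being a power series in $X$. Both $D(X)$ and its inverse preserve positivity. So $\Xi$ is injective and $D(X)M^+=\GG^+$.
\end{proof}

We now repeat this for the opposite parabolic subgroup. For a Whittaker function $W$ on $G_j$, put $\widetilde W(g)=W(w_j\,{}^tg^{-1})$, where $w_j$ is the antidiagonal permutation matrix. Let $\widetilde\Gamma=\ind_U^H\psi^{-1}$, with $h$ acting through right translation by ${}^th^{-1}$. Define $\widetilde\GG$, $\widetilde\GG^+$ and $\widetilde\Psi$ as before, using $\widetilde\Gamma$ and the $\widetilde W_i$. We still have $\widetilde\Psi(X\phi)=x^t\widetilde\Psi(\phi)$, but now it is $X^{-1}$ and $Y^{-1}$ that preserve positivity, and $\widetilde W_i(h)$ has degree $-v(\det h)$. So the space
$$A^-=\widetilde\Psi(\widetilde\GG^+)\subseteq A$$
is independent of $\pi$ and stable under multiplication by $x^{-t}$. The degrees of its elements have a common upper bound.

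A vector $W\in\pi$ is fixed by $\bar N(\oo)$ if and only if $\widetilde W|_H$ is positive. Let $\widetilde\Xi(\phi)$ be the series $\widetilde\Psi$ formed with the functions $\widetilde{\phi(e_i)}|_H$, divided by $L(\frac12,\pi^\vee\times I_{x,y}^\vee)$. The proof of Lemma \ref{plus}, with $X^{-1}$ in the role of $X$, shows that $\widetilde\Xi$ embeds $M$ in $A$ and that $\widetilde\Xi(M^-)=A^-$. The functional equation \cite[Theorem 2.7]{JPSS2} and the multiplicativity of $\varepsilon$-factors give
\begin{equation}\label{FE}
\widetilde\Xi(\phi)=C\,x^{a(\pi\times\tau)}y^{a(\pi\times\tau')}\,\Xi(\phi),
\end{equation}
with a constant $C\neq0$.

\subsection{Calculation of some fixed vectors}
For a smooth representation $V$ of $K_n$ and $r\geq0$, put
$$\mathcal V_r(V)=\Hom_J\bigl(\lambda,V^{N(\oo)}\cap V^{\bar N(\pp^r)}\bigr).$$
This construction commutes with direct sums. The space $\mathcal V_r(\pi)$ is finite-dimensional, because the vectors involved are all fixed by one open subgroup. That subgroup is generated by $N(\oo)$, $\bar N(\pp^r)$, $\ker\lambda$ and an open subgroup of the centre.

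\begin{proposition}\label{cond}
Let $n\geq3$ and let $\pi\approx\pi'$ be irreducible and generic. Then $U_\pi(\tau)=U_{\pi'}(\tau)$ for every supercuspidal $\tau$ of degree at most $n-2$.
\end{proposition}
\begin{proof}
Since $\tau$ is arbitrary, it suffices to compare $a=a(\pi\times\tau)$ and $a'=a(\pi'\times\tau)$. Both are divisible by $t$, because an unramified twist of $\tau$ of order $t$ leaves the $\varepsilon$-factors unchanged. Put $e=a(\pi\times\tau')=a(\pi'\times\tau')$ and
$$B_r=x^{rm-a}y^{rm'-e}A^-,\qquad B'_r=x^{rm-a'}y^{rm'-e}A^- .$$
The action of $z$ multiplies $\Xi$ by a non-zero constant times $x^my^{m'}$. So \eqref{shift}, \eqref{FE} and Lemma \ref{plus} give
$$\mathcal V_r(\pi)=M^+\cap z^rM^-\simeq A^+\cap B_r .$$
In the same way, $\mathcal V_r(\pi')\simeq A^+\cap B'_r$. By \eqref{miss}, these two spaces have the same finite dimension for every $r$.

Suppose that $a<a'$. Then $B'_r=x^{a-a'}B_r\subseteq B_r$. This inclusion is strict, because $A^-$ is non-zero and its degrees are bounded above. Choose $g\in B_0\setminus B_0'$. As $B_0=\Xi(M^-)\subseteq\Xi(M)$, the element $(x^my^{m'})^rg$ lies in $A^+$ for large $r$. It belongs to $B_r$ and not to $B'_r$, which contradicts the equality of dimensions. The case $a>a'$ is symmetric.
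\end{proof}

\section{Representations with small cuspidal support}
\subsection{Some limits of characters}
Let $P\neq T-1$ be a separable irreducible monic polynomial in $\oo[T]$, of degree $m$, with $P(0)\in\oo^\times$. For $\Pi\in R_n$ with $n\geq m$, put
$$\ell_\Pi(P)=\frac1{(n-m)!}\lim\Phi_\Pi\Bigl(P\cdot\prod_{i=1}^{n-m}(T-u_i)\Bigr),$$
where the $u_i\in\oo^\times$ are distinct and tend to $1$. For $n<m$, put $\ell_\Pi(P)=0$.

By (C4), if $\mu$ is a partition of $j$, then $\Phi_{\one_\mu}(\prod_{i\leq j}(T-u_i))$ equals $j!$ for $\mu=(1,\dots,1)$ and tends to $0$ otherwise. By (C3) the limit therefore exists, and
\begin{equation}\label{lgerm}
\ell_\Pi(P)=|\disc P|^{1/2}\,|P(1)|^{n-m}\,c_{\gamma_P,(1,\dots,1)} .
\end{equation}
In the same way $\Phi_\Pi(\prod_{i\leq n}(T-u_i))$ tends to $n!\,w(\Pi)$. In (C4) the polynomial $P$ divides exactly one of $f_1,f_2$. Counting the ways of distributing the $u_i$, we obtain
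\begin{equation}\label{leibniz}
\ell_{\Pi_1\times\Pi_2}(P)=\ell_{\Pi_1}(P)\,w(\Pi_2)+w(\Pi_1)\,\ell_{\Pi_2}(P).
\end{equation}
If $\Pi$ is negligible and $m\leq n-2$, then $\ell_\Pi(P)=0$. Indeed, $\Theta_\Pi$ is bounded on $K_n$ and the discriminant tends to zero.

\begin{lemma}\label{small}
Let $n\geq3$ and let $\pi\approx\pi'$ be irreducible and generic. If their factors of degree at least $n-1$ agree up to $\sim$, then all their factors agree up to $\sim$.
\end{lemma}
\begin{proof}
For each class $\delta$ of essentially square-integrable representations modulo $\sim$, let $k_\delta$ be its multiplicity among the factors of $\pi$ minus its multiplicity among those of $\pi'$. Since $w(\delta)=1$, formula \eqref{leibniz} gives $\sum_\delta k_\delta\ell_\delta(P)=0$ whenever $\deg P\leq n-2$. Suppose that some $k_\delta\neq0$, and let $m$ be the largest degree for which this happens. Then $m\leq n-2$. For $P$ of degree $m$ the relation reads
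$$\sum_{\deg\delta=m}k_\delta\Phi_\delta(P)=0 .$$
When $m=1$ it extends to $P=T-1$ by continuity. This contradicts Lemma \ref{elliptic}.
\end{proof}

We also record two values for the Steinberg representation. Up to unramified twists of the factors, we have $\St_l=\sum_\alpha(-1)^{l-s}\,\one_{\alpha_1}\times\dots\times\one_{\alpha_s}$ in $R_l$, where $\alpha=(\alpha_1,\dots,\alpha_s)$ runs over the compositions of $l$. In particular,
\begin{equation}\label{st1}
c_{(l-2,2)}(\St_l)\neq0\qquad(l\geq4).
\end{equation}
Let $P$ be quadratic and irreducible modulo $\pp$. Then $\ell_{\one_j}(P)$ is $1$ for $j=2,3$ and $0$ otherwise. Also $w(\one_j)=0$ for $j\geq2$. So \eqref{leibniz} gives $\ell_{\St_l}(P)=-(l-1)+(l-2)=-1$ for $l\geq2$, and hence
\begin{equation}\label{st2}
\ell_{\St_l\chi}(P)=-\chi(P(0))\qquad(l\geq2).
\end{equation}

\subsection{Elimination of large factors}
Until the end of this section, $\pi$ and $\pi'$ are as in Theorem \ref{thmA}. We know that $\pi'$ is generic.

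\begin{lemma}\label{discrete}
If one of $\pi,\pi'$ is essentially square-integrable, then $\pi\sim\pi'$.
\end{lemma}
\begin{proof}
Let $\delta\sim\St(\rho,l)$ be that representation. Let $\Pi$ be the other one, with factors $\St(\rho_i,l_i)$ for $1\leq i\leq s$. If $\rho_i\sim\rho$ for all $i$, then $\deg\rho\leq n-2$. The equality $U_\delta(\rho)=U_\Pi(\rho)$ then gives $s=1$, as required.

Otherwise choose $\rho_j\not\sim\rho$ with $B=b(\rho_j,\rho)$ as large as possible. By Lemma \ref{ultra} we have $b(\rho_i,\rho)\leq B$ for all $i$, including those with $\rho_i\sim\rho$. Hence $b(\rho_i,\rho_j)\leq B$ for all $i$, and
$$U_\Pi(\rho_j)\leq nB-\epsilon(\rho_j,\rho_j)<nB=U_\delta(\rho_j).$$
By Proposition \ref{cond}, this forces $\deg\rho_j\geq n-1$. So $\delta=\pi$ and $\deg\rho\leq n-2$, while $\Pi$ is $\rho_j$ or $\rho_j\times\chi$ up to unramified twists. We have
$$U_\Pi(\rho)=U_\delta(\rho)=n\,b(\rho,\rho)-\epsilon(\rho,\rho)<n\,b(\rho,\rho).$$
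By \eqref{potential} and Lemma \ref{ultra}, this is possible only if $\Pi=\rho_j\times\chi$ with $\chi\sim\rho$. Then $\pi$ is a twist of $\St_n$, so $n\geq4$ by hypothesis. But $c_{(n-2,2)}(\rho_j\times\chi)=0$ by (C2), which contradicts \eqref{st1}.
\end{proof}

\begin{lemma}\label{corank}
Suppose that $\pi=\delta\times\chi$ and $\pi'=\delta'\times\chi'$, with $\delta,\delta'$ essentially square-integrable of degree $n-1$. Then $\delta\sim\delta'$.
\end{lemma}
\begin{proof}
Write $\delta\sim\St(\rho,l)$ and $\delta'\sim\St(\rho',l')$, and suppose that $\rho\not\sim\rho'$. Put $B=b(\rho,\rho')$. Since $\deg\rho\leq n-2$, we have $U_\pi(\rho)=U_{\pi'}(\rho)$. That is,
\begin{equation}\label{E1}
(n-1)\bigl(B-b(\rho,\rho)\bigr)+\epsilon(\rho,\rho)+\epsilon(\chi,\rho)=b(\chi,\rho)-b(\chi',\rho)+\epsilon(\chi',\rho).
\end{equation}
As $B\geq b(\rho,\rho)$, this shows that $\chi\not\sim\chi'$. The equality $U_\pi(\chi)=U_{\pi'}(\chi)$ then reads
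\begin{equation}\label{E2}
(n-1)\bigl(b(\rho,\chi)-b(\rho',\chi)\bigr)=b(\chi,\chi')-\epsilon(\rho',\chi)+\epsilon(\rho,\chi).
\end{equation}
The right side of \eqref{E2} is non-negative, and it can vanish only if $\rho'\sim\chi$. If it is positive, Lemma \ref{ultra} gives $b(\rho,\chi)\leq B$. If $\rho'\sim\chi$, then $b(\rho,\chi)=B$. So $b(\rho,\chi)\leq B$ in both cases. Using this and $b(\chi',\rho)\geq b(\rho,\rho)$ in \eqref{E1}, we get
$$(n-2)\bigl(B-b(\rho,\rho)\bigr)+\epsilon(\rho,\rho)\leq\epsilon(\chi',\rho).$$
Hence $\rho\sim\chi'$ and $B=b(\rho,\rho)=1$. It follows that $b(\rho,\chi)=1$. Both sides of \eqref{E2} therefore vanish, and $\rho'\sim\chi$.

After a common twist, and up to unramified twists of the factors, we now have
$$\pi=\St_{n-1}\times\chi,\qquad\pi'=(\St_{n-1}\chi)\times1,$$
where $\chi$ is ramified and trivial on $1+\pp$. If $n=3$, the central characters $\chi$ and $\chi^2$ differ on $\oo^\times$, a contradiction. Let $n\geq4$. The existence of $\chi$ implies that $q\geq3$. Each element of $k^\times$ is the norm of $q+1>2$ elements of the quadratic extension of $k$, so it is the norm of an element outside $k$. Thus there is a quadratic $P$, irreducible modulo $\pp$, with $\chi(P(0))\neq1$. By \eqref{leibniz} and \eqref{st2} we have $\ell_{\pi-\pi'}(P)\neq0$, again a contradiction.
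\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{discrete} we may assume that $\pi$ and $\pi'$ both have at least two factors. By (C2) and Lemma \ref{elliptic}, such a representation has a factor of degree $n-1$ if and only if its coefficient $c_{(n-1,1)}$ is non-zero. This coefficient is the same for $\pi$ and $\pi'$. So either neither has such a factor, or both do and Lemma \ref{corank} applies. In both cases Lemma \ref{small} shows that the factors agree up to $\sim$.
\end{proof}

\section{The inertial classes with Levi subgroup of type $(n)$ or $(n-1,1)$}
We call a matrix \emph{reducible} if its characteristic polynomial is reducible over the field in question.

\subsection{A sufficient condition}
Let $d\geq2$. Let $\mathfrak A\subseteq M_d(\oo)$ be a principal hereditary order, with radical $\mathfrak P$, unit group $U(\mathfrak A)$, congruence subgroups $U^j=1+\mathfrak P^j$ and normaliser $\mathfrak K$. We also write $U^0=U(\mathfrak A)$.

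\begin{lemma}\label{suff}
Let $\rho,\rho'$ be supercuspidal representations of $G_d$, compactly induced from representations $\Lambda,\Lambda'$ of $\mathfrak K$. Suppose that the characters of $\Lambda$ and $\Lambda'$ agree at all reducible elements of $U(\mathfrak A)$. Then $\rho\approx\rho'$, and $\rho\times\chi\approx\rho'\times\chi$ for every character $\chi$.
\end{lemma}
\begin{proof}
Let $C\subseteq U(\mathfrak A)$ be the compact set on which the two characters differ. Mackey's formula gives
$$\rho|_{K_d}=\bigoplus_{g\in K_d\backslash G_d/\mathfrak K}\ind_{K_d\cap gU(\mathfrak A)g^{-1}}^{K_d}{}^g\Lambda ,$$
and similarly for $\rho'$. The terms indexed by $g$ are isomorphic unless the lattice $g^{-1}\oo^d$ is stable under some $\gamma\in C$. Scale such a lattice so that it lies in $\oo^d$ and contains a primitive vector $u$. It then contains $u,\gamma u,\dots,\gamma^{d-1}u$. The determinant of these vectors is a continuous function of $(\gamma,u)$ on a compact set. It never vanishes, because $\gamma$ is not reducible. So there are only finitely many such lattices up to homothety. Hence $\rho|_{K_d}-\rho'|_{K_d}$ is a finite integral combination $\kappa$ of $K_d$-types, and its character vanishes at all reducible elements.

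Let $\mathcal P$ be the intersection of $K_{d+1}$ with the standard parabolic subgroup of type $(d,1)$. On $K_{d+1}$, the distribution character of $\rho\times\chi-\rho'\times\chi$ is the direct image of the density $\tr(\kappa\boxtimes\chi)(p)\,dg\,dp$ under the map
$$K_{d+1}\times\mathcal P\to K_{d+1},\qquad(g,p)\mapsto gpg^{-1}.$$
On the support of this density the two diagonal blocks of $p$ have no common eigenvalue, so the map is a submersion there. The direct image is therefore a locally constant function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(3)]
Let $E/F$ be unramified of degree $d$, with residue field $k_E$, and identify $\oo^d$ with $\oo_E$. Put $J=\oo_E^\times K_d(1)$. Let $(J,\lambda)$ be a simple type of level one attached to an element $\beta\in\varpi^{-1}\oo_E$ such that $\varpi\beta$ generates $k_E$ over $k$ \cite{BK1}. Here $\lambda$ is a character.

The order of the multiplicative group of each proper subfield of $k_E/k$ divides $(q^d-1)/\phi_d(q)$, where $\phi_d$ is the cyclotomic polynomial. Since $\phi_d(q)>1$, some non-trivial character $\eta$ of $J/K_d(1)=k_E^\times$ is trivial on all these subgroups. Let $\rho$ and $\rho'$ be supercuspidal representations containing $\lambda$ and $\lambda\eta$. The intertwining of $\lambda|_{K_d(1)}$ is $F^\times J$ \cite[3.3.2]{BK1}. So $\lambda$ and $\lambda\eta$ do not intertwine, and $\rho\not\sim\rho'$. A reducible element of $J$ maps into a proper subfield of $k_E$, where $\eta$ is trivial. Hence the characters of $\ind_J^{K_d}\lambda$ and $\ind_J^{K_d}\lambda\eta$ agree at all reducible elements, and Lemma \ref{suff} applies.
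\end{proof}

\subsection{Supercuspidal representations of prime degree}
\begin{lemma}\label{finite}
Let $d$ be prime and let $f$ be a conjugation-invariant function on $M_d(k)$ which vanishes on scalars. Suppose that $\sum_{y\in\mathfrak n}f(x+y)=0$ whenever $x$ lies in a proper parabolic subalgebra with nilradical $\mathfrak n$. Then $f$ vanishes at all reducible matrices.
\end{lemma}
\begin{proof}
Suppose first that the characteristic polynomial of $x$ is a product of two coprime non-constant factors. For a suitable $\mathfrak n$, all elements of $x+\mathfrak n$ are then conjugate to $x$, so $f(x)=0$. Since $d$ is prime, the other reducible matrices are of the form $a+x$, with $a$ scalar and $x$ nilpotent. If $x\neq0$, let $\mathfrak n$ be the nilradical attached to the flag $(\ker x^i)_i$. Then $x\in\mathfrak n$, and each $y\in\mathfrak n$ is either conjugate to $x$ or has a smaller value of $\sum_i\operatorname{rank}y^i$. So $f(a+x)=0$ by induction.
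\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
We verify the hypothesis of Lemma \ref{suff}, which is unaffected by a common twist. The twists of $\rho$ and $\rho'$ have equal conductors, so we may assume that both have minimal conductor among their twists. We recall the description of such representations for prime $d$ \cite{Car,BK1}.

Either $\rho$ has depth zero, or it contains a simple stratum $[\mathfrak A,l,0,\beta]$ with $\beta$ minimal and $E=F[\beta]$ of degree $d$. In the second case the period $e\in\{1,d\}$ of $\mathfrak A$ is prime to $l$, and $a(\rho)=d(1+l/e)$. The representation $\rho$ is compactly induced from a representation $\Lambda$ of $\mathfrak K$, whose dimension depends only on $(e,l)$. The restriction of $\Lambda$ to $U^l$ is a multiple of the sum of the characters $1+x\mapsto\psi_1(\tr\beta'x)$ of $U^l/U^{l+1}$. Here $\psi_1(x)=\psi(\varpi^{-1}x)$, and $\beta'$ runs over the $U(\mathfrak A)$-orbit of $\beta$ in $\mathfrak P^{-l}/\mathfrak P^{1-l}$.

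As $a(\rho)=a(\rho')$, we may use the same $\mathfrak A$ and $l$ for $\rho'$. The characters of $\Lambda$ and $\Lambda'$ agree on the scalars in $\oo^\times$. In depth zero, $\Lambda$ and $\Lambda'$ come from cuspidal representations of $\GL_d(k)$, which all have the same dimension. Lemma \ref{finite}, applied to the difference of their characters extended by zero, settles this case.

Let $l\geq1$ and let $g\in U(\mathfrak A)$ be reducible. Suppose first that $g\in\oo^\times U^j$ and $g\notin\oo^\times U^{j+1}$, with $0\leq j<l$. We claim that $\tr\Lambda(g)=0$, and likewise for $\Lambda'$. We may assume that $g\in U^j$. Put $x=g$ if $j=0$, and $x=g-1$ if $j>0$.

By minimality, the centraliser of $\beta$ in the graded algebra $\bigoplus_i\mathfrak P^i/\mathfrak P^{i+1}$ is the graded algebra of $E$. The class of $x$ in $\mathfrak P^j/\mathfrak P^{j+1}$ does not come from $F$. If it came from $E$, then $x$ would not be reducible. Indeed, for $e=1$ the reduction of $\varpi^{-j}x$ would generate a field of degree $d$, and for $e=d$ all eigenvalues of $x$ would have valuation $j/d\notin\mathbb Z$. The same applies to the conjugates of $E$. So the class of $x$ commutes with no $\beta'$.

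For $j=0$, the element $g$ therefore permutes the $U^l$-isotypic subspaces of $\Lambda$ without fixing any, and the claim follows. For $j>0$, it preserves each of them. On the subspace of $\beta'$, conjugation by $1+y\in U^{l-j}$ multiplies $\Lambda(g)$ by $\psi_1(\tr([x,\beta']y))$. This is different from $1$ for some $y$, so the trace on that subspace is zero. The claim is proved.

It remains to consider $g=1+x\in U^l$. Then $\tr\Lambda(g)$ is $\dim\Lambda$ times the average of $\psi_1(\tr\beta'x)$ over the orbit.

If $e=1$, we view $\tr\Lambda(g)-\tr\Lambda'(g)$ as a function of the class of $\varpi^{-l}x$ in $M_d(k)$. It satisfies the hypotheses of Lemma \ref{finite}, because no $\varpi^l\beta'$ lies in a proper parabolic subalgebra. The class of $\varpi^{-l}x$ is reducible, so the difference vanishes.

If $e=d$, identify $\mathfrak P^l/\mathfrak P^{l+1}$ and its dual with $k^d$, using the matrix entries. The orbit of $\beta$ is then $\{(b_i):\prod b_i=b\}$ for some $b\in k^\times$. At least one coordinate $x_i$ of $x$ is zero, for otherwise its eigenvalues would all have valuation $l/d$. Summing over the remaining coordinates shows that the average of $\psi_1(\sum b_ix_i)$ is independent of $b$. So the two traces agree.
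\end{proof}

\subsection{The necessary conditions}
\begin{proof}[Proof of Theorem \ref{thmB}(1)]
The representation $\pi'$ is generic. By Theorem \ref{thmA}, with the roles of $\pi$ and $\pi'$ exchanged, it is of the form $\rho'$ or $\rho'\times\chi'$. Let $\tau_0$ be a depth-zero supercuspidal representation of $G_2$, and let $\eta$ be a character of $F^\times$. The parameter of $\tau_0$ is tame, so $b(\alpha,\tau_0\eta)=b(\alpha,\eta)$ for all $\alpha$. Since $\rho$ has degree at least $3$, formula \eqref{potential} shows that $U_\pi(\tau_0\eta)-U_\pi(\eta)$ is $1$ if $\pi$ has a factor related to $\eta$ by $\sim$, and $0$ otherwise. The same holds for $\pi'$. By Proposition \ref{cond}, the factors of degree one of $\pi$ and $\pi'$ agree up to $\sim$. The remaining assertions follow from the same proposition and the equality of the central characters on $\oo^\times$.
\end{proof}

\section{Generic representations of $\GL_3(F)$}
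Fix a character $\omega$ of $F^\times$. Let $R^\omega\subseteq R_3$ be spanned by the irreducible representations whose central character agrees with $\omega$ on $\oo^\times$. For $u\in\oo^\times\setminus\{1\}$ we write $\ell_\Pi(u)$ for $\ell_\Pi(T-u)$. From \eqref{leibniz} we get
\begin{equation}\label{values}
\ell_{\chi_1\times\chi_2\times\chi_3}(u)=\chi_1(u)+\chi_2(u)+\chi_3(u),\qquad\ell_{\one_2\times\omega}(u)=|1-u|.
\end{equation}
By (C3), the function $\ell_\Pi$ is locally constant on $\oo^\times\setminus\{1\}$. By (C2), for $u$ near $1$ we have
\begin{equation}\label{near}
\ell_\Pi(u)=3w(\Pi)+c_{(2,1)}(\Pi)\,|1-u| .
\end{equation}

\begin{lemma}\label{crit}
If $\Pi\in R^\omega$ and $\ell_\Pi=0$, then $\Pi$ is negligible.
\end{lemma}
\begin{proof}
By \eqref{near} and (C2), the character $\Theta_\Pi$ is constant near $1$. By \eqref{lgerm} and (C3), it is constant near each $\diag(u,1,1)$ with $u\neq1$. The scalars in $\oo^\times$ act by $\omega$, so $\Theta_\Pi$ is constant near every diagonal element of $K_3$ with a repeated entry. If the characteristic polynomial of $g\in K_3$ has a repeated irreducible factor, then the closure of the $G_3$-conjugacy class of $g$ contains such an element. At all other points (C1) applies. So $\Theta_\Pi$ is locally constant on $K_3$.
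\end{proof}

For a character $\chi$ of $F^\times$, let $a_\chi$ be the linear form on $R_3$ which sends $\delta_1\times\dots\times\delta_s$ to $\sum_ia(\delta_i\chi)$.

\begin{lemma}\label{newform}
The forms $a_\chi$ vanish on negligible elements.
\end{lemma}
\begin{proof}
Twisting preserves negligibility, so we may take $\chi=1$. Consider the subgroup of $K_3$ whose last row is congruent to $(0,0,1)$ modulo $\pp^r$. In an irreducible generic representation of conductor $a\leq r$, its fixed vectors form a space of dimension $\binom{r-a+2}2$ \cite{JPSS1,Ree}. The same holds for any product $\delta_1\times\dots\times\delta_s$, since unramified twists of the factors make it irreducible. Let $\sum k_i\Pi_i$ be negligible, where the $\Pi_i$ are such products, of conductors $a_i$. Then $\sum k_i\binom{r-a_i+2}2$ is constant for large $r$. Hence $\sum k_i=0$ and $\sum k_ia_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
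The conditions are necessary, by Lemma \ref{newform}. Assume that they hold. Then $\Pi=\pi-\pi'$ lies in some $R^\omega$, and $w(\Pi)=0$ and $a_\chi(\Pi)=0$ for all $\chi$. By \eqref{near},
$$\ell_\Pi(u)=f(u)+c\,|1-u|,$$
where $c$ is a constant and $f$ is a locally constant function on $\oo^\times$ which vanishes near $1$. Write $f=\sum n_\eta\eta$ as a finite combination of characters of $\oo^\times$. Then $\sum n_\eta=0$.

The sums $\eta_1+\eta_2+\eta_3$ of characters of $\oo^\times$ with $\eta_1\eta_2\eta_3=\omega|_{\oo^\times}$ span all locally constant functions. To see this, let $\xi$ be a linear form which kills them. Then $\xi(\eta_1)+\xi(\eta_2)=\xi(\eta_1\eta_2)+\xi(1)$. So $\eta\mapsto\xi(\eta)-\xi(1)$ is a homomorphism from a torsion group to $\CC$. Thus $\xi$ is constant on characters, and so it is zero.

By \eqref{values}, there is therefore a combination $\Pi_0\in R^\omega$ of principal series with $\ell_{\Pi_0}=f$, and it satisfies $a_\chi(\Pi_0)=\sum n_\eta\,a(\eta\chi)$. By Lemma \ref{crit}, the element $\Pi-\Pi_0-c\,(\one_2\times\omega)$ is negligible. We have $a_\chi(\one_2\times\omega)=2a(\chi)-a(\St_2\chi)$, which is $-1$ for unramified $\chi$ and $0$ otherwise. Let $du$ be the Haar probability measure on $\oo^\times$. Lemma \ref{newform} now gives
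\begin{equation}\label{fourier}
\sum_\eta n_\eta\,a(\eta\chi)=c\int_{\oo^\times}\chi(u)\,du\qquad\text{for all }\chi .
\end{equation}

Put $\mathcal U_0=\oo^\times$ and $\mathcal U_j=1+\pp^j$ for $j\geq1$. The conductor of a character is the number of $j\geq0$ such that it is non-trivial on $\mathcal U_j$. Since $\sum n_\eta=0$, the left side of \eqref{fourier} equals
$$-\int_{\oo^\times}f(u)\,\nu(u)\,\chi(u)\,du,\qquad\text{where }\ \nu(u)=\sum_{j:\,u\in\mathcal U_j}[\mathcal U_0:\mathcal U_j]>0 .$$
The function $f\nu$ is locally constant, because $f$ vanishes near $1$. By Fourier inversion, $f\nu=-c$. Evaluating near $1$ gives $c=0$, and then $f=0$. So $\ell_\Pi=0$, and $\Pi$ is negligible by Lemma \ref{crit}.
\end{proof}

\begin{remark}
Let $\rho$ be a depth-zero supercuspidal representation of $G_2$ with trivial central character. One exists for every $F$, since the cyclic group of order $q+1$ has a character of order greater than $2$. The twists of $\St_3$ and of $\rho\times1$ by $\chi$ both have conductor $2$ if $\chi$ is unramified, and $3a(\chi)$ otherwise. Hence $\St_3\approx\rho\times1$, as stated in the introduction.
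\end{remark}

\begin{thebibliography}{JPSS2}
\bibitem[Bad]{Bad} A. I. Badulescu, \emph{Correspondance de Jacquet--Langlands pour les corps locaux de caract\'eristique non nulle}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).
\bibitem[BH]{BH} C. J. Bushnell and G. Henniart, \emph{Higher ramification and the local Langlands correspondence}, Ann. of Math. \textbf{185} (2017).
\bibitem[BK1]{BK1} C. J. Bushnell and P. C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Studies 129, 1993.
\bibitem[BK2]{BK2} C. J. Bushnell and P. C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. \textbf{77} (1998).
\bibitem[BK3]{BK3} C. J. Bushnell and P. C. Kutzko, \emph{Semisimple types in $\GL_n$}, Compositio Math. \textbf{119} (1999).
\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).
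\bibitem[Car]{Car} H. Carayol, \emph{Repr\'esentations cuspidales du groupe lin\'eaire}, Ann. Sci. \'Ecole Norm. Sup. \textbf{17} (1984).
\bibitem[Cas]{Cas} W. Casselman, \emph{The restriction of a representation of $\GL_2(k)$ to $\GL_2(\oo)$}, Math. Ann. \textbf{206} (1973).
\bibitem[CN]{CN} P. S. Campbell and M. Nevins, \emph{Branching rules for ramified principal series representations of $\GL(3)$ over a $p$-adic field}, Canad. J. Math. \textbf{62} (2010).
\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compositio Math. \textbf{41} (1980).
\bibitem[DKV]{DKV} P. Deligne, D. Kazhdan and M.-F. Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
\bibitem[HC]{HC} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, University Lecture Series 16, Amer. Math. Soc., 1999.
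\bibitem[Hei]{Hei} V. Heiermann, \emph{Sur l'espace des repr\'esentations irr\'eductibles du groupe de Galois d'un corps local}, C. R. Acad. Sci. Paris \textbf{323} (1996).
\bibitem[Hen1]{Hen0} G. Henniart, \emph{Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. \textbf{139} (2000).
\bibitem[Hen2]{Hen} G. Henniart, \emph{Sur l'unicit\'e des types pour $\GL_2$}, appendix to C. Breuil and A. M\'ezard, Duke Math. J. \textbf{115} (2002).
\bibitem[How]{Howe} R. Howe, \emph{The Fourier transform and germs of characters}, Math. Ann. \textbf{208} (1974).
\bibitem[HT]{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, 2001.
\bibitem[HV]{HV} G. Henniart and M.-F. Vign\'eras, \emph{Representations of $\GL_n(D)$ near the identity}, arXiv:2305.06581.
\bibitem[JPSS1]{JPSS1} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. \textbf{256} (1981); correction by H. Jacquet, Pacific J. Math. \textbf{260} (2012).
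\bibitem[JPSS2]{JPSS2} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983).
\bibitem[Lem]{Lem} B. Lemaire, \emph{Int\'egrabilit\'e locale des caract\`eres-distributions de $\GL_N(F)$ o\`u $F$ est un corps local non-archim\'edien de caract\'eristique quelconque}, Compositio Math. \textbf{100} (1996).
\bibitem[LRS]{LRS} G. Laumon, M. Rapoport and U. Stuhler, \emph{$\mathcal D$-elliptic sheaves and the Langlands correspondence}, Invent. Math. \textbf{113} (1993).
\bibitem[Nad]{Nad} S. Nadimpalli, \emph{On classification of typical representations for $\GL_3(F)$}, Forum Math. \textbf{31} (2019).
\bibitem[Nev1]{Nev1} M. Nevins, \emph{Patterns in branching rules for irreducible representations of ${\rm SL}_2(k)$, for $k$ a $p$-adic field}, arXiv:1206.0670.
\bibitem[Nev2]{Nev2} M. Nevins, \emph{On branching rules of depth-zero representations}, J. Algebra \textbf{408} (2014).
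\bibitem[OS]{OS} U. Onn and P. Singla, \emph{On the unramified principal series of $\GL(3)$ over non-Archimedean local fields}, J. Algebra \textbf{397} (2014).
\bibitem[Pa\v{s}]{Pas} V. Pa\v{s}k\={u}nas, \emph{Unicity of types for supercuspidal representations of $\GL_N$}, Proc. London Math. Soc. \textbf{91} (2005).
\bibitem[Ree]{Ree} M. Reeder, \emph{Old forms on $\GL_n$}, Amer. J. Math. \textbf{113} (1991).
\bibitem[Rod]{Rod} F. Rodier, \emph{Int\'egrabilit\'e locale des caract\`eres du groupe $\GL(n,k)$ o\`u $k$ est un corps local de caract\'eristique positive}, Duke Math. J. \textbf{52} (1985).
\bibitem[vD]{vD} G. van Dijk, \emph{Computation of certain induced characters of $p$-adic groups}, Math. Ann. \textbf{199} (1972).
\bibitem[Zel]{Zel} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980).
\end{thebibliography}
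\end{document}
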